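\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{observation}{Observation}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cR}{\mathcal{C}}

\title{Dynamic Graph Coloring with a Fixed Update Sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the question of how many vertices must change color when a proper coloring is maintained in a changing graph. Barba et al.\ proved that, for every constant $c\ge 2$, keeping an $N$-vertex forest $c$-colored takes $\Omega(N^{\frac{2}{c(c-1)}})$ amortized recolorings per update. We give a short proof of this theorem, based on one inductive double count. Our update sequence does not depend on the algorithm, so the bound also holds for randomized algorithms, and even for algorithms that know all updates in advance. We also derive their two upper bounds, in worst-case form, from a single rule that needs no de-amortization.
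\end{abstract}

\section{Introduction}

Few graphs are easier to color than forests: two colors suffice, and they are found by one traversal. This changes when edges come and go and we are charged for each vertex whose color we alter. Barba, Cardinal, Korman, Langerman, van Renssen, Roeloffzen, and Verdonschot~\cite{Barba} showed that no constant number of colors can be maintained on a dynamic forest without polynomially many recolorings per update. They also gave two algorithms that trade colors against recolorings in arbitrary graphs.

Their lower bound uses an adversary that watches the coloring and assembles a hierarchy of trees accordingly. The algorithm can spoil the hierarchy at any level, so much of the proof is spent on detecting damage, rebuilding, and charging the lost work. In this paper we show that the adversary need not look at the coloring at all, which makes these steps unnecessary.

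\subsubsection*{Definitions and Results.}

A \emph{$c$-coloring} assigns a color in $\{1,\dots,c\}$ to each vertex. All our colorings are \emph{proper}: adjacent vertices receive different colors. An \emph{update} inserts or deletes an edge, or a vertex together with its incident edges. A \emph{recoloring algorithm} produces a coloring after every update, and each change in the color of a vertex is one \emph{recoloring}. Let $N\ge2$ and $\cR$ be the largest number of vertices and the largest chromatic number that occur. An algorithm is \emph{$x$-competitive} if it uses at most $x\cR$ colors.

In Section~\ref{sec:upper} we obtain, for each integer $d>0$, an $O(dN^{1/d})$-competitive algorithm with $O(d)$ recolorings per update, and an $O(d)$-competitive algorithm with $O(dN^{1/d})$ recolorings per update. These are the bounds of~\cite[Theorems 1--4]{Barba}, and they hold for every single update. As in that paper, the algorithms know neither $N$ nor $\cR$, and may ask for an optimal coloring of the current graph.

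Section~\ref{sec:lower}, which can be read on its own, contains the main result. For constant $c\ge2$, large $N$, and any $m\ge4N$, we exhibit $m$ edge updates on an $N$-vertex forest that force $\Omega(m\cdot N^{\frac{2}{c(c-1)}})$ recolorings on every algorithm that maintains a $c$-coloring. This is~\cite[Theorem 5]{Barba}, strengthened in that one sequence works against all algorithms. None of our proofs relies on an outside result.

\subsubsection*{Related results.}

\emph{Dynamic graph coloring.} The closest work is~\cite{Barba}, and we know of no other proof of its lower bound for general $c$. We keep the shape of its trees, which are stars stacked on stars with geometrically decreasing degrees. We also keep its observation that a color shared by many leaves is expensive for their center to take. Kashyop et al.~\cite{KNNP} give further lower bounds for two colors. Solomon and Wein~\cite{SW} improve the first trade-off, reaching $\cR\cdot\mathrm{polylog}\,N$ colors with $O(1)$ recolorings per update.

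\emph{Implicit colorings.} The lower bound can be avoided if colors are only computed when queried. This route was taken by Henzinger, Neumann, and Wiese~\cite{HNW} and by Ghaffari and Grunau~\cite{GG}, among others.

\emph{Sets of colors.} We apply the pigeonhole principle to sets of colors. This is a familiar device, found for instance in lower bounds for distributed coloring~\cite{Linial} and for online edge coloring~\cite{BMN}.

\emph{Data structure dynamization.} Buckets with private colors come from~\cite{Barba}, which builds on Bentley and Saxe~\cite{BS}. Spreading a rebuild over later updates goes back to Overmars and van Leeuwen~\cite{OL}. Nested time intervals are also used in~\cite{SW}.

\subsection{Outline}

For the upper bounds, each vertex copies its color from an optimal coloring of an earlier version of the graph. It switches to a later version when the time since it was last updated reaches one of a fixed set of values. The two algorithms differ only in this set.

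For the lower bound, we count how many different colors each vertex takes over time. We build a sequence $S_k$ during which most vertices take more than $k$ colors, unless there are many recolorings. To pass from $S_{k-1}$ to $S_k$, we split the vertices into groups, let every vertex have a turn as the center of a star on its group, and execute $S_{k-1}$ on the centers. Most vertices take exactly the same set of colors as many others in their group. When such a vertex is the center, one color of its own set is therefore carried by many of its leaves. Unless those leaves are recolored, the vertex misses this color during $S_{k-1}$, where it usually takes $k$ others. Thus each level adds a color, and only $c$ colors exist.

\section{Upper bound: Recoloring by age}\label{sec:upper}

Let $G_t$ be the graph after update $t$, and let $\varphi_t$ be an optimal coloring of $G_t$. Each insertion \emph{touches} one vertex: the new vertex, or one endpoint of the new edge. The \emph{stamp} of a vertex is the last time it was touched, or $0$ if it never was.

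At time $t$, every vertex lies in a \emph{bucket} whose index $\tau$ is between the stamp of the vertex and $t$. Initially, all vertices lie in bucket $0$. Bucket $\tau$ is colored according to $\varphi_\tau$, with a private set of colors that is released for reuse when the bucket empties. An edge inside bucket $\tau$ was present by the later of the stamps of its endpoints, so it belongs to $G_\tau$. Hence the coloring is proper. The competitive ratio is at most the largest number of non-empty buckets, and only vertices that are moved are recolored.

We divide time into \emph{epochs}. An epoch that starts with $n$ vertices lasts for $n$ updates, where we take $n=2$ if there are fewer than two vertices. Let $s=\lceil n^{1/d}\rceil$, and shift time so that the epoch starts at $0$. A vertex is \emph{old} if its stamp is at most $0$. Otherwise it is \emph{young}, and its \emph{age} at time $t$ is $t+1$ minus its stamp. Ages are distinct and lie in $\{1,\dots,s^d\}$. An algorithm is specified by a set $A$ with
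\[
1\in A\subseteq\{as^i : 1\le a<s,\ 0\le i<d\}.
\]
After update $t$, it does the following.
\begin{enumerate}
\item If some old vertex is outside bucket $0$, move one such vertex to bucket $0$.
\item For each $as^i\in A$, move the vertex of age $as^i$, if any, to bucket $s^i\lfloor t/s^i\rfloor$.
\end{enumerate}
The second move is allowed, since the stamp of that vertex is $t+1-as^i\le s^i\lfloor t/s^i\rfloor$. In particular, a vertex that was just touched goes to bucket $t$. Each update causes at most $|A|+1$ recolorings.

Suppose that young vertices never occupy more than $K$ buckets. When an epoch ends, all old vertices are in bucket $0$, so at most $K+1$ buckets are non-empty. During the next epoch, old vertices stay in these buckets or move to the new bucket $0$. The algorithm is therefore $(2K+2)$-competitive.

To find $K$, consider a young vertex of age $y$, and let $as^i$ be the largest element of $A$ that is at most $y$. The vertex was last moved $y-as^i$ updates ago. Thus its bucket $\tau$ is a multiple of $s^i$ with
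\begin{equation}\label{eq:window}
t-\bigl(y-(a-1)s^i\bigr)<\tau\le t.
\end{equation}

\subsection{Small-buckets algorithm}

\begin{theorem}
For every integer $d>0$, there is an $O(dN^{1/d})$-competitive algorithm that performs at most $d+1$ recolorings in each update.
\end{theorem}
\begin{proof}
Take $A=\{s^i:0\le i<d\}$. Then $a=1$ and $y\le s^{i+1}$, so~\eqref{eq:window} leaves at most $s$ values of $\tau$ for each $i$. We may take $K=d\lceil N^{1/d}\rceil$.
\end{proof}

\subsection{Big-buckets algorithm}

\begin{theorem}
For every integer $d>0$, there is an $O(d)$-competitive algorithm that performs at most $d\lceil N^{1/d}\rceil$ recolorings in each update.
\end{theorem}
\begin{proof}
Take $A=\{as^i:1\le a<s,\ 0\le i<d\}$, so that $|A|+1\le ds$. Then $y\le(a+1)s^i$, so~\eqref{eq:window} leaves at most two values of $\tau$ for each $i$. We may take $K=2d$.
\end{proof}

\section{Lower bound}\label{sec:lower}

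Fix a constant $c\ge2$. From now on, all updates are edge insertions and deletions. A \emph{$c$-coloring of a sequence} of $m$ updates is a list $\chi_0,\dots,\chi_m$, where $\chi_t$ is a $c$-coloring of the graph after $t$ updates. Its recolorings are the pairs $(v,t)$ with $\chi_t(v)\ne\chi_{t-1}(v)$. A vertex $v$ \emph{takes} color $x$ if $\chi_t(v)=x$ for some $t$, and its \emph{palette} is the set of colors it takes. We apply the same terms to a block of consecutive updates, including the coloring just before the block.

\subsection{Maintaining a 2-coloring}

We illustrate the approach with a non-adaptive version of the three-star example of~\cite{Barba}. Take three stars with $N/3$ vertices each. For each pair of centers in turn, insert the edge between them and delete it again. A triangle has no 2-coloring, so some center takes both colors during these six updates. All of its leaves must then be recolored. Repeating the six updates costs $\Omega(N)$ recolorings per update.

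The general case has the same form: some stars remain in place, while a fixed sequence on their centers forces these to take all $c$ colors.

\subsection{On the sequences \texorpdfstring{$S_k$}{Sk}}

Let $b=c^2 2^{c+1}$, and let $s$ be a positive integer to be chosen later. For $k\ge1$, put
\[
D_k=bs^{k-1},\qquad n_0=1,\qquad n_k=D_kn_{k-1}=b^ks^{k(k-1)/2}.
\]
We define a sequence $S_k$ on $n_k$ vertices that starts and ends with no edges. The sequence $S_0$ is empty. For $k\ge1$, split the vertices into $n_{k-1}$ \emph{groups} of $D_k$ vertices each. For $j=1,\dots,D_k$, do the following.
\begin{enumerate}
\item In each group, join the $j$-th vertex, the \emph{center}, to all the others, its \emph{leaves}.
\item Execute $S_{k-1}$ on the $n_{k-1}$ centers, $s$ times in a row. Each execution is called a \emph{run}.
\item Delete the edges inserted in step 1.
\end{enumerate}
There are $sD_k$ runs, and each vertex is a center in exactly $s$ of them. By induction, the graph is always a forest, since it is a forest on the centers with leaves attached. The length $m_k$ of $S_k$ satisfies $m_0=0$ and $m_k\le 2D_kn_k+sD_km_{k-1}$. Dividing by $n_k$ gives $m_k/n_k\le 2bs^{k-1}+s\cdot m_{k-1}/n_{k-1}$, and so
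\begin{equation}\label{eq:length}
m_k\le 2kb\,s^{k-1}n_k .
\end{equation}

\begin{observation}\label{obs:leaves}
Let $q\ge1$, and consider a run with $R'$ recolorings of leaves. At most $R'/q$ centers take, during the run, a color that at least $q$ of their leaves had at its start.
\end{observation}
\begin{proof}
By the time a center takes this color, each of those leaves has been recolored. Different centers have no leaf in common.
\end{proof}

\begin{lemma}\label{lem:main}
If a $c$-coloring of $S_k$ has $R$ recolorings, then the number of vertices that take at most $k$ colors is at most
\[
\frac{k}{2c}\,n_k+\frac{R}{s^k}.
\]
\end{lemma}
\begin{proof}
We use induction on $k$. Every vertex takes at least one color, which settles $k=0$. Let $k\ge1$ and $q=s^{k-1}$.

Call a vertex \emph{typical} if at least $cq$ other vertices of its group have the same palette as it does, with palettes taken over all of $S_k$. There are at most $2^c$ palettes, so a group contains at most $2^ccq=D_k/(2c)$ vertices that are not typical. In total there are at most $n_k/(2c)$ such vertices. Let $W$ be the set of typical vertices that take at most $k$ colors.

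Consider a run with $R'$ recolorings of leaves and $R''$ recolorings of centers, and let $v\in W$ be one of its centers. At least $cq$ leaves of $v$ have the same palette as $v$. At the start of the run, at least $q$ of them share a color $x$, and $x$ \emph{belongs to the palette of $v$}. So either $v$ takes $x$ during the run, or $v$ takes at most $k-1$ colors during the run. By Observation~\ref{obs:leaves}, the first case applies to at most $R'/q$ centers. By induction, applied to the coloring of the centers, the second applies to at most $\frac{k-1}{2c}n_{k-1}+R''/q$ centers.

Now sum over all $sD_k$ runs. Each vertex of $W$ is counted $s$ times, and each recoloring belongs to at most one run. Hence
\[
s\,|W|\ \le\ sD_k\cdot\frac{k-1}{2c}\,n_{k-1}+\frac Rq ,
\qquad\text{that is,}\qquad
|W|\ \le\ \frac{k-1}{2c}\,n_k+\frac{R}{s^k}.
\]
Adding the vertices that are not typical completes the proof.
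\end{proof}

\subsection{Maintaining a \texorpdfstring{$c$}{c}-coloring}

At the top level, the centers do not need to take turns. We build the stars once and keep them.

\begin{theorem}\label{thm:main}
Let $c\ge2$ be a constant. For every sufficiently large $N$ and every $m\ge4N$, there is a sequence of $m$ edge updates on $N$ initially isolated vertices such that the graph is always a forest, and every $c$-coloring of the sequence has $\Omega(m\cdot N^{\frac{2}{c(c-1)}})$ recolorings.
\end{theorem}
\begin{proof}
Choose $s$ as large as possible subject to $n_c=b^cs^{c(c-1)/2}\le N$. Then $s=\Theta(N^{\frac2{c(c-1)}})$, and $s\ge2c$ for large $N$. Let $q=s^{c-1}$. With fewer than $N$ insertions, build $n_{c-1}$ disjoint stars with $D_c=bq$ vertices each, leaving any other vertices isolated. Then perform runs of $S_{c-1}$ on the centers, stopping after $m$ updates in total.

Consider a complete run with $R'$ recolorings of leaves and $R''$ recolorings of centers. Each center has at least $cq$ leaves, so at least $q$ of them share a color at the start of the run. By Observation~\ref{obs:leaves}, at most $R'/q$ centers take all $c$ colors during the run. By Lemma~\ref{lem:main}, there are at most $n_{c-1}/2+R''/q$ other centers. Therefore
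\[
R'+R''\ \ge\ \tfrac12\,q\,n_{c-1}.
\]
By~\eqref{eq:length}, the length of the run is
\[
m_{c-1}\ \le\ \frac{2cb}{s}\,q\,n_{c-1}\ =\ \frac{2c}{s}\,n_c\ \le\ N .
\]
Thus each complete run has at least $s/(4cb)$ recolorings per update. Complete runs account for at least $m-2N\ge m/2$ updates, which gives at least $ms/(8cb)$ recolorings.
\end{proof}

Every execution of an algorithm that maintains a $c$-coloring yields a $c$-coloring of this sequence. The bound therefore holds whatever the algorithm knows about the future, and for every outcome of its random choices.

\section{Conclusion}

We have shown that the lower bound of Barba et al.\ follows from counting the colors that vertices take during one fixed sequence of updates, and that both of their trade-offs follow from one rule based on age. The gap between these bounds remains. For forests and $c$ colors, the lower bound has an exponent of order $1/c^2$, while the big-buckets algorithm has an exponent of order $1/c$.

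Theorem~\ref{thm:main} also suggests a narrower question. Is $\frac{2}{c(c-1)}$ the right exponent for algorithms that are given the entire sequence in advance? If so, any improvement of the lower bound would have to exploit the algorithm's ignorance of future updates.

\end{document}
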